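\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{center}
{\LARGE\bf Gauge Couplings in Deconstructed AdS$_5$ at Two Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The low-energy coupling of a deconstructed AdS$_5$ gauge theory is known at one loop for every curvature and lattice spacing, because it involves only the product of the KK masses. We obtain it at two loops, where the individual masses and wave functions enter. For a pure $SU(n)$ theory with sigma-model links, we first allow arbitrary VEVs and site couplings. We then sum the KK tower of AdS$_5$ with $N$ sites. The two-loop term is $\cA N+\cB\ln N+O(1)$, so the running remains a single logarithm. We give $\cA$ and $\cB$ as convergent series for any lattice spacing, and in closed form on a coarse lattice. On a fine lattice the power-law coefficient $\cA$ tends to $9\pi^2/8-55/9$.
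\end{abstract}

\section{Introduction}

A gauge coupling in the bulk of the RS1 model~\cite{RS} depends only logarithmically on the ratio of the Planck and TeV scales~\cite{running}. Its one-loop thresholds are known for general bulk fields~\cite{CKS}. Deconstruction~\cite{ACG} regulates such calculations by replacing the fifth dimension with a chain of $N$ gauge groups, whose link VEVs follow the warp factor. On a coarse lattice the Kaluza-Klein (KK) thresholds can be crossed one at a time~\cite{coarse}.

Katz and Shadmi~\cite{KS} removed the restriction to coarse lattices. They computed the product of all non-zero KK masses exactly, and from it the one-loop low-energy coupling for any spacing and curvature. Besides the usual logarithm, it contains a power-law term proportional to $N$ and a term proportional to $\ln N$. The tree-level chain was later solved with $q$-Bessel functions~\cite{BFPP}. One-loop masses on a flat lattice were found in~\cite{KNP}.

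We know of no two-loop treatment of this coupling. Since $N$ is itself a large logarithm, a two-loop term growing like $N^2$ or $N\ln N$ would change the character of the running. The closest calculation we know is the two-loop GUT matching of Martens~\cite{Martens}. It assumes a renormalizable theory with one VEV and a common vector boson mass, and none of these assumptions holds here. The product of the masses is also no longer enough. Each diagram involves three KK modes and their cubic coupling, and the loop function grows as a power of their mass ratios.

In this paper we compute the diagrams and sum the tower. With $h=n/16\pi^2$, the coupling of the unbroken group is
\begin{align}\label{main}
\frac1{g_D^2(\mu)}=\frac N{g^2}
&+h\Big[\frac{11}3\ln\frac{\mu^2}{\mu_*^2}+\frac72\ln N-\frac{N-1}3\Big]\nonumber\\
&+h^2g^2\big[\cA(q)\,N+\cB(q)\ln N+O(1)\big]+O(h^3)~.
\end{align}
Here $q$ is the ratio of adjacent squared VEVs, and $\mu_*$ is the geometric mean of the link scales. The first line is the result of~\cite{KS} in our conventions. The second line is new. It holds for every $0<q<1$, with $\cA$ and $\cB$ given in~(\ref{Aq}) and~(\ref{Bq}).

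Section~2 defines the theory. Section~3 gives the two-loop coupling of a general chain, and Section~4 specializes it to AdS$_5$. The diagrams are evaluated in Appendix~A, the KK sum in Appendix~B, and the fine-lattice limit in Appendix~C.

\section{Set-Up}

We take $SU(n)^N$, with sites $j=1,\dots,N$ and sigma-model links $\ell=1,\dots,N-1$. In unitary gauge the Euclidean Lagrangian is
\begin{equation}\label{action}
{\cal L}=\sum_j\frac{F_j^2}{4g_j^2}+\sum_\ell\Big(\frac{v_\ell^2}2\,{\cal J}_\ell^2+\frac{k_\ell}4\,\bar F_\ell^2\Big)~,\qquad {\cal J}_\ell=A_\ell-A_{\ell+1}~,
\end{equation}
where $\bar F_\ell$ is the field strength of $(A_\ell+A_{\ell+1})/2$. The coefficient $k_\ell=O(h)$ is needed as a counterterm.

Operators quartic in $\cal J$, and operators that vanish on shell, do not affect $g_D$ at our order. The operators $\bar F\cdot[{\cal J},{\cal J}]$ and ${\cal J}_\ell\cdot{\cal J}_{\ell+1}$ are not needed as one-loop counterterms, and we set them to zero. All parameters are defined in $\overline{\rm MS}$, with $d=4-2\ep$.\footnote{We omit the scalar flavors that~\cite{KS} adds at the two ends. We also use the standard $b/2\pi$ in the running of $1/\alpha$, where~\cite{KS} writes $b/4\pi$.}

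Let $x_1>\dots>x_{N-1}$ be the non-zero squared masses, and let $a=0$ label the zero mode. The profiles obey $\sum_j\phi_a(j)\phi_b(j)/g_j^2=\delta_{ab}$, so $\phi_0=g_D$ at tree level. On the links we define
\[
\bar\phi_a(\ell)=\frac{\phi_a(\ell)+\phi_a(\ell+1)}2~,\quad
\chi_a(\ell)=v_\ell\frac{\phi_a(\ell+1)-\phi_a(\ell)}{\sqrt{x_a}}~,\quad
\bar g_\ell^2=\frac{g_\ell^2+g_{\ell+1}^2}4~.
\]
The $\chi_a$ with $a\ne0$ are a complete orthonormal set. The cubic couplings are
\begin{equation}
C_{abc}=\sum_j\frac{\phi_a\phi_b\phi_c}{g_j^2}~,\qquad
D_{a;bc}=\sum_\ell\bar\phi_a\chi_b\chi_c=\frac{x_b+x_c-x_a}{2\sqrt{x_bx_c}}\,C_{abc}~.
\end{equation}
The last equality follows by summation by parts. Completeness gives
\begin{equation}\label{rules}
\sum_{b,c}C_{abc}^2=\sum_j\phi_a^2~,\qquad
\sum_{b,c\ne0}D_{a;bc}^2=\sum_\ell\bar\phi_a^2~,\qquad
\sum_{a}\sum_{c\ne0}D_{a;bc}^2=\sum_\ell\bar g_\ell^2\chi_b^2~.
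\end{equation}

We also need the product formula of~\cite{KS} for a general kinetic matrix $\sf Z$. Every cofactor of the mass matrix of~(\ref{action}) equals $\prod v_\ell^2$, so
\begin{equation}\label{det}
\prod_{a=1}^{N-1}x_a=\frac{Z\prod_\ell v_\ell^2}{\det\sf Z}~,\qquad
Z=\sum_{i,j}{\sf Z}_{ij}=\sum_j\frac1{g_j^2}+\sum_\ell k_\ell~.
\end{equation}

\section{The diagonal coupling at two loops}

For three squared masses $x,y,z$, write
\begin{gather*}
S=x+y+z~,\qquad \lambda=x^2+y^2+z^2-2(xy+yz+zx)~,\qquad \Theta=\frac{S\lambda}{xyz}~,\\
(u_1,u_2,u_3)=(S-2x,\,S-2y,\,S-2z)~,\qquad L_x=\ln(x/\mu^2)~.
\end{gather*}
Cyclic sums permute $x,y,z$ together with the labels $1,2,3$. The only non-elementary function we need is
\begin{equation}\label{Phi}
\Phi=\int_0^1\frac{d^3\alpha\;\delta(1-\alpha_1-\alpha_2-\alpha_3)}{\alpha_2\alpha_3x+\alpha_3\alpha_1y+\alpha_1\alpha_2z}~,\qquad
\Psi=(\partial_x+\partial_y+\partial_z)\Phi~.
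\end{equation}
If the three masses form a triangle with angles $\theta_i$, then $\Phi=2\sum_i\Cl(2\theta_i)/\sqrt{-\lambda}$, where $\Cl$ is the Clausen function~\cite{sunset}. Define
\begin{gather}
f(x,y,z)=\frac38\,\cK-\frac{289}{432}\,\Theta-\frac{11}2+\frac13\cyc w_3L_z~,\label{f}\\
\cK=S\Big(S\Psi+2\Phi+\frac2x+\frac2y+\frac2z\Big)~,\qquad
w_3=5-\frac{u_3(17u_3+52z)}{16\,xy}~.\nonumber
\end{gather}
The zero mode couples only to two equal masses, and there $f$ has a finite limit:
\begin{equation}\label{f0}
f(x,x,0)=\frac{17}{12}L_x+\frac{407}{108}~.
\end{equation}

We show in Appendix~A that, for arbitrary $g_j$, $v_\ell$ and $N$,
\begin{align}\label{general}
\frac1{g_D^2}+\frac{7h}2\ln g_D^2={}&\sum_j\Big[\frac1{g_j^2}+\frac{7h}2\ln g_j^2\Big]
+\sum_\ell\Big[k_\ell-\frac h3+\frac{7h}2\Big(\ln\frac{v_\ell^2}{\mu^2}-k_\ell\bar g_\ell^2\Big)\Big]\nonumber\\
&+h^2\!\!\sum_{(a,b,c)\ne(0,0,0)}\!\!C_{abc}^2\,f(x_a,x_b,x_c)+O(h^3)~.
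\end{align}
All parameters are evaluated at the same scale $\mu$. Below the lightest KK mass, $g_D$ runs as in pure Yang-Mills theory.

The calculation passes two checks. First, all its poles are removed by counterterms that are local on the chain. They give
\begin{equation}\label{beta}
\frac{dZ}{d\ln\mu^2}=\sum_j\Big(\frac{11}3h+\frac{34}3h^2g_j^2\Big)-\sum_\ell\Big(\frac16h+\frac73h^2\bar g_\ell^2\Big)~,
\end{equation}
and they give $\frac{11}3h+\frac{34}3h^2g_D^2$ for $1/g_D^2$. The Yang-Mills coefficient $34/3$ is thus an output. Each link contributes exactly as a real adjoint scalar with coupling $\bar g_\ell$~\cite{Jones}. Second, when one vector boson is light, its low-momentum region reproduces the square of the one-loop coefficient, including the $O(\ep)$ term.

\section{Summing the KK tower in AdS$_5$}

For curvature $\kappa$ and radius $R$, let $q=e^{-2\kappa R/N}$. This is the parameter $\delta$ of~\cite{KS}. As in~\cite{coarse,KS}, we fix each parameter at its own warped scale:
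\begin{align}
v_\ell^2=v^2q^\ell~,\quad k_\ell=0\quad&\text{at}\quad\mu^2=g^2v^2q^\ell~,\nonumber\\
g_j=g\quad&\text{at}\quad\mu^2=g^2v^2q^{j-1/2}~.\label{bc}
\end{align}
The site scales and the link scales have the same geometric mean, $\mu_*^2=g^2v^2q^{N/2}$.

To our order, each bracket in~(\ref{general}) is linear in the logarithm of $\mu$ over its own scale. The slope is the same for all sites, and the same for all links, so these logarithms sum to zero at $\mu=\mu_*$.\footnote{The last term of~(\ref{beta}) may be shared between $k_\ell$ and the two adjacent $1/g_j^2$. For equal couplings the two sites share equally. The sharing then drops out, because the link scale is the geometric mean of the two site scales.} At $\mu_*$ we may therefore insert the values~(\ref{bc}) directly. From now on $C_{abc}$ is computed with $g=1$.

The $\mu$ dependence of $f$ can be summed exactly. The function
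\begin{equation}\label{ft}
\tilde f=f-\frac{35}{96}\cyc\frac{u_1^2}{yz}(L_y+L_z)+\frac12(L_x+L_y+L_z)
\end{equation}
depends only on mass ratios. By~(\ref{rules}), sums over massive modes, which we denote by a prime, obey
\[
{\sum_{b,c}}'C_{abc}^2=1-\frac2N~,\qquad {\sum_{a,c}}'\,4D_{a;bc}^2=2-\frac4N~.
\]
By~(\ref{det}), $\sum_aL_{x_a}=\ln N$ at $\mu_*$. Adding the zero-mode terms~(\ref{f0}), we find, for every $N$ and $q$,
\begin{gather}
\frac1{g_D^2(\mu_*)}+\frac{7h}2\ln\frac{g_D^2(\mu_*)}{g^2}=\frac N{g^2}-\frac{N-1}3h+h^2g^2\Delta_N+O(h^3)~,\nonumber\\
\Delta_N=\Big(\frac{23}8-\frac3{2N}\Big)\ln N+\frac{407}{36}\Big(1-\frac1N\Big)+{\sum_{a,b,c}}'C_{abc}^2\,\tilde f(x_a,x_b,x_c)~.\label{DN}
\end{gather}

The remaining sum is controlled by the modes of the infinite chain. These are translates of one Hahn-Exton $q$-Bessel sequence $\psi_m$~\cite{BFPP,KoSw}, generated by
\begin{equation}\label{U}
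U(t)=\prod_{r\ge1}\frac{1-q^rt}{1-q^r/t}=\sum_{m\in\mathbb Z}\psi_mt^m~.
\end{equation}
Let $R_e=q^e/(1-q^e)$ for integer $e\ne0$, and let $R_0=-\frac12$. For integers $a,b,c$ define
\[
C^{(0)}_{abc}=\sum_m\psi_{m-a}\psi_{m-b}\psi_{m-c}~,\qquad
C^{(1)}_{abc}=\sum_{e\in\mathbb Z}R_e\big(C^{(0)}_{a+e,b,c}+C^{(0)}_{a,b+e,c}+C^{(0)}_{a,b,c+e}\big)~.
\]
We show in Appendix~B that $\Delta_N=\cA N+\cB\ln N+O(1)$ at fixed $q$, where
\begin{align}
\cA(q)&=\frac34\ln q+\sum_{b,c\in\mathbb Z}\big(C^{(0)}_{0bc}\big)^2\tilde f(1,q^b,q^c)~,\label{Aq}\\
\cB(q)&=\frac{1021}{72}+\Big(3\sum_{e\ge1}R_e-\frac32\Big)\ln q+2\sum_{b,c\in\mathbb Z}C^{(0)}_{0bc}C^{(1)}_{0bc}\,\tilde f(1,q^b,q^c)~.\label{Bq}
\end{align}
Both double series converge geometrically.

We now solve~(\ref{DN}) for $g_D$ and run it down to $\mu$. Since $g_D^2\simeq g^2/N$, this changes the two-loop coefficient only by $O(1)$, as long as $\ln(\mu_*/\mu)=O(N)$. That range includes the lightest KK mass, and we obtain~(\ref{main}).

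With lattice spacing $R/N=1/gv$, we have $N=(gv/\kappa)\ln(v/v_N)$, where $v_N=vq^{N/2}$. The term $\cA N$ is therefore a single logarithm of the hierarchy, with a coefficient linear in the cutoff. It is the two-loop counterpart of the power-law term of~\cite{KS}. The term $\cB\ln N$ corrects their $\ln\ln$ term. A redefinition of $g$ shifts $\cA$, but it cannot change $\cB$.

Let us first take a coarse lattice, $q\to0$. Then $\psi_0\to1$ and $\psi_{\pm1}\simeq\mp q$. By the bound~(\ref{fb}), a triple survives only if its $C$ or one of its $D$'s has a non-zero limit. Up to translations and permutations, these triples are $(0,0,0)$ and $(0,1,1)$:
\begin{align*}
C^{(0)}_{000}&\to1~,& C^{(1)}_{000}&\to-\tfrac32~,& \tilde f(1,1,1)&=\tfrac{349}{48}-\tfrac98\Phi_0~,\\
C^{(0)}_{011}&\simeq-q~,& C^{(1)}_{011}&\simeq\tfrac12q~,& q^2\tilde f(1,q,q)&=-\tfrac{35}{48}\ln q-\tfrac{289}{432}+o(1)~.
\end{align*}
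Here $\Phi_0=\Phi(1,1,1)=\frac4{\sqrt3}\Cl(\pi/3)$, and the second triple occurs three times. Hence
\begin{equation}
\cA=-\frac{23}{16}\ln q+\frac{379}{72}-\frac98\Phi_0+o(1)~,\qquad
\cB=\frac{11}{16}\ln q-\frac{45}8+\frac{27}8\Phi_0+o(1)~.
\end{equation}

On a fine lattice, the sum in~(\ref{Aq}) becomes an average over triangles inscribed in a circle. Appendix~C evaluates it:
\begin{equation}\label{fine}
\lim_{q\to1}\cA(q)=\frac{9\pi^2}8-\frac{55}9\approx4.99~.
\end{equation}

\section{Conclusions and Outlook}

We have extended the low-energy coupling of~\cite{KS} to two loops, for any curvature and lattice spacing. At large $N$ the two-loop term has the same form as the one-loop term, with no $N^2$ or $N\ln N$ piece. One feature is new. At one loop the coefficient of $\ln N$ is the same for all lattices, while at two loops it depends on the ratio of the curvature to the cutoff.

Our estimate of the $O(1)$ term is not uniform as $q\to1$, and we have not found the behavior of $\cB$ in that limit. It would be interesting to do so, and to include bulk matter and GUT breaking.

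\appendix
\section{Calculating the two-loop diagrams}

\subsection{Reduction to scalar integrals}

We compute the $F^2$ term of the effective action in a covariantly constant zero-mode background, expanding in $F$ before integrating. Loops of the low-energy theory are then scaleless, so the result is the bare $1/g_D^2$. One-point functions of the heavy fields vanish in this background.

Let $\F_{\mu\nu}=[D_\mu,D_\nu]$. The Yang-Mills kinetic operator $K=-D^2+DD-2\F$ obeys $KD=0$. The massive propagator is therefore
\[
G=V+L~,\qquad V=(-D^2-2\F+x)^{-1}~,\qquad L=\frac1x\,D\,G^sD^\dagger~,
\]
where $G^s=(-D^2+x)^{-1}$. For the zero mode we use $V$ alone.

The cubic vertex is $T(a,b,c)=\int\sum_{\rm perms}D_\mu a_\nu\cdot[b_\mu,c_\nu]$. The quartic couplings are $\sum_cC_{abc}^2$. The two-loop action is then $-\frac1{12}\sum C_{abc}^2\,(T^2-2\cyc Q_{12})$, where $T^2$ is the sunset diagram and
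\[
Q_{12}=\tfrac12\big(\tr G_1\tr G_2+\tr G_1G_2^T-2\tr G_1G_2\big)
\]
is taken at coincident points. The three lines have $\F_1+\F_2+\F_3=0$. In units of $n^2F^2$, the color sum sets $\tr\F_i^2\to1$, and $\tr\F_i\F_k\to-\frac12$ for $i\ne k$.

From here on, each diagram stands for its $F^2$ coefficient, with the loop factors removed. Let $\cT=T^2-2\cyc Q_{12}$ and $J_k(x)=\int_0^\infty ds\,s^{k-d/2}e^{-sx}$. In terms of bare quantities,
\begin{equation}\label{bare}
\frac1{g_D^2}=Z-h\,b_\ep\sum_{a\ne0}J_1(x_a)-\frac{h^2}3\sum_{a,b,c}C_{abc}^2\,\cT~,\qquad b_\ep=\frac{25-d}6~.
\end{equation}

We use the constant-field proper-time propagators~\cite{Schwinger}, with $X_i=s_i\F_i$. Define
\[
\tau_i=\frac{1-e^{-2X_i}}{2\F_i}~,\qquad
\Delta_\tau=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1~,\qquad n_i=\frac{\tau_i}{\Delta_\tau}~.
\]
The Gaussian integral over the separation of the vertices gives the weight $\det^{-1/2}\Delta_\tau$. A vector line $V$ carries the matrix $e^{2X_i}$. Two derivatives at opposite vertices give $-n_3/2$ if they act on lines 1 and 2, and $(n_2+n_3)/2$ if both act on line 1. Thus
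\begin{align*}
T^2_{VVV}=\cyc\Big[&\tfrac12\tr e^{2X_2-2X_3}\,\tr e^{-2X_1}(4n_1+n_2+n_3)\\
&+\tr e^{2X_3-2X_1-2X_2}(n_3-2n_1-2n_2)\Big]~.
\end{align*}

Let $\Delta=s_1s_2+s_2s_3+s_3s_1$ and $s_+=s_1+s_2+s_3$. Write $\langle\,\cdot\,\rangle$ for the integral with measure $d^3s\,\Delta^{-d/2}e^{-s_1x-s_2y-s_3z}$. To second order in $\F$, for $Y$ linear in the $X_i$,
\[
\tr e^Yn_3=\tr e^{-2X_1}n_3+\frac{s_3}{2\Delta}\tr\big[(Y+X_1+X_2)^2-(X_1-X_2)^2\big]~.
\]
The first term is an insertion of $2D_1\cdot D_2=D_3^2-D_1^2-D_2^2$. Each $D_i^2$ gives the squared mass of line $i$, minus a contact term that shrinks the line. Everything therefore reduces to the following quantities and their permutations:
\begin{gather*}
\sigma=-\Big\langle\frac{\sum s_i^2}{12}+\frac{s_+s_1s_2s_3}{6\Delta}\Big\rangle~,\qquad
\Pi_{12}=G^s_1G^s_2~,\qquad \Lambda=\frac14\Big(\lambda\sigma+\cyc u_3\Pi_{12}\Big)~,\\
P_3=s_3^2+\frac\Delta2-s_1s_2~,\quad p_3=\langle P_3\rangle~,\quad
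\nu_3=\Big\langle\frac{2s_3P_3}\Delta\Big\rangle~,\quad M=\Big\langle\frac{s_+\sum P_i}\Delta\Big\rangle~.
\end{gather*}
Here $\sigma$ is the scalar sunset, and $P_3=\tr(X_3-X_1)(X_3-X_2)$. We find
\[
T^2_{VVV}=3(d-1)\Big(\cyc\Pi_{12}-S\sigma\Big)+\frac{d+2}2\sum_i\nu_i+(5d-8)M~.
\]
The sunsets with scalar lines $\varphi_i$ and $V$-lines $a_i$ are
\begin{align*}
(\varphi_1\cdot[a_2,a_3])^2&=d\sigma+2(p_2+p_3)~,\\
(\varphi_1\cdot[D\varphi_2,a_3])^2&=-y\sigma+\Pi_{13}+\tfrac12\nu_3~,\\
4(\varphi_1\cdot[D\varphi_2,D\varphi_3])^2&=u_1^2\sigma+u_1\Pi_{23}+(x-y-3z)\Pi_{13}+(x-3y-z)\Pi_{12}~.
\end{align*}

Longitudinal lines are handled by the Ward identity
\[
T(D\varphi,b,c)=\int\varphi\cdot\big([b,Kc]+[c,Kb]\big)~,
\]
together with $KG=1-xG$. The identity gives $T^2_{LLL}=0$. Substituting $V=G-L$ in $T^2_{VVV}$ then gives $T^2=T^2_{VVV}+\cyc(T^2_{LGG}-T^2_{LLG})$, with
\begin{align*}
x\,T^2_{LGG}&=(y-z)^2\Big[(d-1)\sigma+2(p_2+p_3)+\frac\Lambda{yz}+\frac{\nu_3}{2y}+\frac{\nu_2}{2z}\Big]+E_{12}+E_{13}~,\\
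xy\,T^2_{LLG}&=z\Lambda+\tfrac12z^2\nu_3+xy\,\Pi_{12}-\tr{\cal N}_1{\cal N}_2^T-2G_1^s\tr\F_1{\cal N}_2~,\\
E_{12}&=-u_2\,G_1^s\tr G_2-\tr{\cal N}_1G_2^T-2G_1^s\tr\F_1G_2~.
\end{align*}
The contact terms are at coincident points, and ${\cal N}=DG^sD^\dagger$. They involve only the traces of ${\cal N}$ and $G$ and their parts linear in $\F$. With $\eta=1/(1-\ep)$, in units of $J_1(x)$, these are
\begin{gather*}
G^s=-\eta x-\frac{\ep\tr\F^2}{12x}~,\qquad \tr{\cal N}=-xG^s~,\qquad {\cal N}|_{\rm lin}=-\frac{\eta x}2\F~,\\
\tr G=-(d-1)\eta x+\frac{\ep\,b_\ep\tr\F^2}{2x}~,\qquad G|_{\rm lin}=\Big(2-\frac\eta2\Big)\F~.
\end{gather*}
Collecting terms, and writing $r=x/y+y/x$,
\begin{align}\label{master}
\cT={}&\frac{\lambda+4(d-1)(xy+yz+zx)}{xyz}\,\Lambda+(5d-8)M\nonumber\\
&+\cyc\Big[\Big(\frac{d+4}2+\frac\lambda{2xy}\Big)\nu_3+\frac{2(x-y)^2}z(p_1+p_2)-6J_1(x)J_1(y)\Big]\nonumber\\
&+\eta\ep\cyc J_1(x)J_1(y)\Big[\frac{(d-1)\,r}{12}\Big(26-d-\frac{x+y}z\Big)+\frac{2z}x+\frac{2z}y-4\Big]~.
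\end{align}

\subsection{The integrals}

Powers of $s_i$ are mass derivatives of the standard sunset integral~\cite{sunset},
\begin{gather*}
\langle1\rangle=\frac1\ep\cyc J_0(x)+\frac S2\Big(\frac1{\ep^2}-\frac1\ep\Big)+I+O(\ep)~,\\
I=-\frac\lambda2\Phi-\frac52S+\cyc\Big(2xL_x-\frac{u_3}2L_xL_y\Big)~.
\end{gather*}
The derivatives follow from
\[
\lambda\,\partial_z\Phi=u_3\Phi+2L_z-\frac{u_2L_x+u_1L_y}z~.
\]
In particular, $\partial_x\partial_yI=-z\partial_z\Phi$ and $\lambda\,\partial_x\partial_y\partial_zI=-2-\cyc zu_3\partial_z\Phi$.

Factors of $1/\Delta$ are removed by integrating by parts. For a polynomial $P$,
\[
d\,\Big\langle\frac{s_3P}\Delta\Big\rangle=\big\langle(\partial_{s_1}+\partial_{s_2}-\partial_{s_3}-u_3)P\big\rangle+B_1+B_2-B_3~,
\]
where $B_i$ is the integral of $P$ over the face $s_i=0$. Let $\omega_3=1/\ep-L_x-L_y$, and cyclically. Up to $O(\ep)$ we obtain
\begin{align*}
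p_3&=\frac{u_3}2\Psi+\frac{2+\omega_1+\omega_2}{2z}+\frac{\omega_2-\omega_3}{2x}+\frac{\omega_1-\omega_3}{2y}~,\\
\nu_3&=-xy\Psi+\frac{\omega_3-\omega_1-\omega_2}4-\frac{y\omega_1+x\omega_2}z-\frac38-\frac{3(x+y)}{2z}~,\\
\Lambda&=\frac{xyz}8\Psi+\frac S8+\frac1{48}\cyc(2S-z)\,\omega_3~,
\end{align*}
and
\[
(5d-8)M-6\cyc J_1(x)J_1(y)=-\frac92S\Phi-\frac32S^2\Psi-\cyc\Big[4r+\frac{\omega_3}2\Big(1+9r+\frac{3z}x+\frac{3z}y\Big)\Big]~.
\]
Also $\eta\ep J_1(x)J_1(y)=\omega_3+1$. Substituting in~(\ref{master}), and eliminating $\lambda\Psi$ with the equation for $\partial_z\Phi$, gives
\begin{gather}
\cT=-\frac98\cK+\frac{109}{48}\Theta+16+\cyc W_3\,\omega_3~,\label{T}\\
48\,xyz\,W_3=56(x+y)(x-y)^2+z\big[51(x+y)^2-208xy\big]-114z^2(x+y)+7z^3~.\nonumber
\end{gather}
The residue of the pole is $\sum_iW_i=\frac{119}{48}\Theta+\frac{33}4$.

For the zero mode, set $x=y$ and let $z\to0$. The equation for $\partial_z\Phi$ gives
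\[
x\Phi=2-\ln\frac zx+\frac zx\Big(\frac5{18}-\frac16\ln\frac zx\Big)+\dots~,\qquad
\cK\to\frac{94}9-\frac23\ln\frac zx~.
\]
This proves~(\ref{f0}), and it gives $\cT\to\frac23\omega_3-\frac{49}4\omega_1-\frac{167}{12}$.

This limit includes the region where the light line has momentum of order $\sqrt z$, which is absent when $z=0$ exactly. In that region the heavy loop only rescales the kinetic term of the light field. By the one-loop term of~(\ref{bare}), the region contributes $-b_\ep^2\,\ep J_1(x)J_1(z)=-\frac{49}4\omega_1-\frac73$. The longitudinal part of the light line gives only light tadpoles at $x=y$, so it lies wholly in this region. Subtracting,
\begin{equation}\label{T0}
\cT(x,x,0)=\frac23\omega_3-\frac{139}{12}~.
\end{equation}
Setting $z=0$ from the start, so that all the $s$-integrals are beta functions, gives the same result. This is the second check of Section~3.

\subsection{Renormalization}

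The one-loop counterterms follow from the standard heat-kernel formula~\cite{GL}. In background Feynman gauge the Goldstone field $\pi$ of a link is an adjoint scalar coupled to $(A_\ell+A_{\ell+1})/2$, with diagonal squared mass $4\bar g_\ell^2v_\ell^2$. The terms that involve $\cal J$ are
\[
-v_\ell\,(g_\ell a_\ell+g_{\ell+1}a_{\ell+1})\cdot[{\cal J},\pi]-\tfrac18[{\cal J},\pi]^2~,
\]
where $a_j$ are the gauge fluctuations. These two terms contribute $4\bar g_\ell^2$ and $-\bar g_\ell^2$ to the counterterm for $\ln v_\ell^2$, in units of $h/\ep$. Thus
\[
\delta\frac1{g_j^2}=\frac{11h}{3\ep}~,\qquad \delta k_\ell=-\frac h{6\ep}~,\qquad \delta\ln v_\ell^2=\frac{3h\bar g_\ell^2}\ep~.
\]
The masses shift by $\delta\ln x_a=h\gamma_a/\ep$. Using~(\ref{rules}),
\begin{align*}
\gamma_a&=-\frac{11}3\sum_j\phi_a^2+\sum_\ell\Big(\frac16\bar\phi_a^2+3\bar g_\ell^2\chi_a^2\Big)\\
&=-\frac{13}3g_D^2+{\sum_{b,c}}'C_{abc}^2\,\gamma(x_a,x_b,x_c)~,\qquad
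\gamma=-\frac12+\frac{\lambda(x+9y+9z)}{24\,xyz}~.
\end{align*}
On a flat lattice this cancels the pole found in eq.~(3.2) of~\cite{KNP}. Inserted in the one-loop term of~(\ref{bare}), it contributes
\[
h^2\sum_{a\ne0}\gamma_a\Big(\frac7{2\ep}-\frac72L_{x_a}+\frac13\Big)~.
\]

To sum the poles, we use $\Theta=\cyc u_1^2/yz-12$ and~(\ref{rules}):
\begin{align*}
{\sum}'C_{abc}^2&=\sum_jg_j^2-(3N-2)g_D^2~,\\
{\sum}'C_{abc}^2\Theta&=12\sum_\ell\bar g_\ell^2-12\sum_jg_j^2+(24N-12)g_D^2~.
\end{align*}
The total coefficient of $h^2/\ep$ is then
\[
\frac{17}3g_D^2-\frac{17}3\sum_jg_j^2+\frac76\sum_\ell\bar g_\ell^2~.
\]
The first term is the two-loop counterterm of the low-energy theory. The others are local, and they give~(\ref{beta}).

For three massive modes the finite part is
\[
-\frac13\cT\big|_{1/\ep\to0}+\frac13\cyc\Big(\frac13-\frac72L_x\Big)\gamma(x,y,z)=f(x,y,z)~.
\]
By~(\ref{T0}), the zero mode adds $g_D^2$ times
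\[
\frac{33}2L_x+\frac{365}{36}=3f(x,x,0)+\frac72\Big(\frac72L_x-\frac13\Big)
\]
for each massive mode. The one-loop term is $h\sum_a(\frac72L_{x_a}-\frac13)$, and by~(\ref{det}) it contains $\frac72h\ln Z$. The last bracket above turns this into $-\frac72h\ln g_D^2$. Finally, $\ln\det{\sf Z}=-\sum\ln g_j^2+\sum k_\ell\bar g_\ell^2+O(h^2)$, and we obtain~(\ref{general}).

\section{Mass eigenstates and the KK sum}

We set $g=v=1$ and fix $q$. Constants may depend on $q$ but not on $N$. The constant $\rho<1$ may increase from line to line.

\subsection{Masses and profiles}

The $x_a$ are the eigenvalues of ${\sf VTV}$, where ${\sf V}={\rm diag}(q^{\ell/2})$ and ${\sf T}$ is tridiagonal with entries $(-1,2,-1)$. Min-max on the links $\ell\ge a$ gives $x_a\le4q^a$. On the links $\ell\le a$, the inverse of ${\sf T}$ has diagonal entries at most $a+1-\ell$. Taking the trace of the inverse gives $x_a\ge(1-q)^2q^a$.

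Inside the chain the eigenvalue equation is
\begin{equation}\label{rec}
q^{j-1}(\phi_j-\phi_{j-1})+q^j(\phi_j-\phi_{j+1})=x\phi_j~.
\end{equation}
For $j>a$ it implies $|\phi_j|\le{\rm const}\cdot q^{j-a}\max_{|i-j|\le1}|\phi_i|$, so the mode decays faster than exponentially. For $\ell\le a$ we use its summed form, $q^\ell(\phi_{\ell+1}-\phi_\ell)=x\sum_{j>\ell}\phi_j$. Together these give
\begin{equation}\label{loc}
\phi_a(j)=\alpha_a1_{j\le a}+O(\rho^{|j-a|})~,\qquad \chi_a(\ell)=O(\rho^{|\ell-a|})~,
\end{equation}
where $\alpha_a=\phi_a(1)$. Orthogonality to the zero mode gives $\alpha_a=O(1/a)$.

On the infinite chain, the generating function $Y(t)=\sum y_jt^j$ of a solution of~(\ref{rec}) obeys $(1-t)(1-1/qt)\,Y(qt)=xY(t)$. For $x=\xi q^a$, a solution analytic in $1<|t|<\infty$ is
\[
Y(t)=t^{a+1}U(t)\,\frac{\vartheta(t/\xi)}{\vartheta(t)}~,\qquad
\vartheta(t)=\prod_{r\ge0}(1-q^rt)(1-q^{r+1}/t)~.
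\]
At $\xi=1$ we get $y_j=\psi_{j-a-1}$. These translates are orthonormal and complete, because $|U|=1$ on the unit circle.

For $\xi\ne1$, the only pole in $|t|>q$ is at $t=1$. It gives $y_j$ a constant tail $1-\xi+O((\xi-1)^2)$ at $j\le a$. The boundary condition $y_0=y_1$ is equivalent to $\sum_{j\ge1}y_j=0$. Since $U(1)=1$, this condition gives $\xi=1+1/a+O(a^{-2})$. Next, for $1<|t|<1/q$,
\[
-\frac{t\,\vartheta'(t)}{\vartheta(t)}=-1+\sum_{e\ne0}R_et^e~.
\]
The squared norm on $j\ge1$ is $1-1/a+O(a^{-2})$, and normalizing replaces the $-1$ by $R_0$. Cutting the solution at $j=N$ leaves a residual of order $q^a\rho^{N-a}$.

It remains to identify these approximate modes with the exact ones. By~(\ref{loc}) and compactness, an exact mode with $a$ and $N-a$ large is close to a normalizable solution on the infinite chain. By completeness, that solution is a translate of $\psi$. Two orthogonal modes cannot be close to the same translate. The spectrum therefore has gaps of order $q^a$, and $x_a\simeq q^{a+s}$ for a fixed integer $s$. The product formula $\prod x_a=N\prod q^a$ forces $s=0$. With $o_a=a^{-2}+\rho^{N-a}$, we conclude that
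\begin{equation}\label{modes}
x_a=q^a\Big[1+\frac1a+O(o_a)\Big]~,\qquad
\phi_a(j)=\psi_{j-a-1}+\frac1a\sum_eR_e\psi_{j-a-e-1}+O(o_a)~.
\end{equation}
In particular, $\alpha_a=-1/a+O(o_a)$. The corresponding expansion of $\chi_a$ follows from its definition for $\ell>a$, and from the summed equation for $\ell\le a$.

\subsection{The sum}

For $x\ge y\ge z$ we have
\begin{equation}\label{fb}
|\tilde f|\le{\rm const}\cdot\Big(1+\ln\frac xz\Big)\Big(1+\cyc\frac{u_1^2}{yz}\Big)~.
\end{equation}
To see this, note from~(\ref{Phi}) that $x\Phi=O[(1+\ln\frac xy)(1+\ln\frac xz)]$, and that logarithmic derivatives of $\Phi$ obey the same bound. For $y\le x/4$ we have $u_1^2\ge x^2/4$, and~(\ref{fb}) holds term by term. For $y\ge x/4$, the $1/z$ singularity of $\tilde f$ is symmetric in $x,y$ and vanishes at $x=y$. It is therefore proportional to $(x-y)^2\le2u_1^2+2z^2$, and the remaining terms are at most logarithmic.

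Hence $C^2|\tilde f|$ is bounded by a logarithm times the sum of $C^2$ and the three $D^2$. At $x=y$, eqs.~(\ref{f0}) and~(\ref{ft}) give the sharper statement
\[
\tilde f(x,x,z)=f_\infty+O\Big(\frac zx\ln\frac xz\Big)~,\qquad f_\infty=\frac{407}{108}+\frac12\ln\frac zx~.
\]

Order the modes as $a\le b\le c$. By~(\ref{loc}),
\[
C_{abc}=\alpha_c\delta_{ab}+\sum_j\phi_a\phi_b(\phi_c-\alpha_c)=\alpha_c\delta_{ab}+O(\rho^{c-a})~.
\]
The same estimate holds for $D_{c;ab}$, and the other two $D$'s are $O(\rho^{c-a})$. So once we subtract $\alpha_c^2f_\infty$ from each triple $(a,a,c)$ with $a<c$, the summand is $O(\rho^{c-a})$.

We may then discard the triples with $c-a>{\rm const}\cdot\ln(1/o_a)$, and use~(\ref{modes}) in the rest. For $a<b$ and large $c-a$ we write the summand as $D_{a;bc}^2\cdot4x_bx_c\tilde f/u_1^2$. The second factor and its logarithmic derivatives grow only polynomially in $c-a$. The mass ratios have no $1/a$ correction, so the summand is
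\[
\Big[\big(C^{(0)}_{abc}\big)^2+\frac2aC^{(0)}_{abc}C^{(1)}_{abc}\Big]\tilde f(q^a,q^b,q^c)~.
\]
The total error at fixed $a$ is $o_a$ times a power of $\ln(1/o_a)$, and its sum over $a$ is $O(1)$. Modes at a bounded distance from either end also contribute $O(1)$. Summing over $a$ gives $N$ times the double series in~(\ref{Aq}), plus $\ln N$ times the last term of~(\ref{Bq}).

The subtracted terms are
\begin{equation}\label{tail}
3\sum_{a<c}\alpha_c^2f_\infty=\frac{407}{36}\ln N+\frac32\ln q\sum_c\alpha_c^2\sum_{j\le c}(c-j)+O(1)~.
\end{equation}
To evaluate the last sum, we use completeness:
\[
\sum_{c\ne0}\sum_j(c-j)\,\phi_c(j)^2=-\frac{N-1}2~.
\]
In the basis of translates, $j-c$ acts on $\psi_{j-c-1}$ as $1+tU'/U=1-\sum_{e\ge1}R_e(t^e+t^{-e})$. Since $R_e+R_{-e}=-1$, eq.~(\ref{modes}) gives
\[
\sum_j(j-c)\big[\phi_c(j)^2-\alpha_c^21_{j\le c}\big]=1+\frac1c\Big(2\sum_{e\ge1}R_e-1\Big)~,
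\]
with an error that is summable over $c$. Adding the last two equations,
\[
\sum_c\alpha_c^2\sum_{j\le c}(c-j)=\frac N2+\Big(2\sum_{e\ge1}R_e-1\Big)\ln N+O(1)~.
\]
With~(\ref{tail}) and~(\ref{DN}), and $\frac{23}8+\frac{407}{36}=\frac{1021}{72}$, this proves~(\ref{Aq}) and~(\ref{Bq}).

\section{The fine-lattice limit}

Let $\tau=-\ln q$. On the unit circle, $U(e^{ik})=e^{i\Omega(k)}$ with $\Omega=-2\sum_{e\ge1}R_e\sin(ek)/e$. Since $0\le\tau R_e\le1/e$ and $\tau R_e\to1/e$, we have
\[
\tau\,\Omega'(k)\to\ln\big(4\sin^2(k/2)\big)\quad\text{in }L^2~.
\]

The $C^{(0)}_{0bc}$ are the Fourier coefficients of the phase $\prod_ie^{i\Omega(k_i)}$ on the torus $\sum k_i=0$. Their squares are therefore a probability distribution for $(\tau b,\tau c)$. Its characteristic function is the overlap of this phase with a translate by $O(\tau)$, and its second moments are bounded. So the mass ratios converge in distribution to those of
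\[
(x,y,z)=4\,(\sin^2\theta_1,\,\sin^2\theta_2,\,\sin^2\theta_3)~,\qquad \theta_1+\theta_2+\theta_3=0\ \ (\mathrm{mod}\ \pi)~,
\]
with uniform measure.

The same argument applies to the weights $D^2$. Indeed, $\chi$ is generated by $(1-\sqrt q\,t)\,U(\sqrt q\,t)$, which is a pure phase with the same limit. The bound~(\ref{fb}) then gives uniform integrability, and $\cA(q)$ tends to the average of $\tilde f$. Any two of the angles are independent, and $L_x$ averages to zero for $\mu=1$. The terms subtracted in~(\ref{ft}) therefore drop out, and we may average $f$ instead.

On these triangles $\lambda=-xyz$. With $c_i=\cot\theta_i$ and $c_+=\sum c_i$,
\begin{gather*}
\cK=(4c_+-2c_+^3)\sum_i\Cl(2\theta_i)-2c_+^2\cyc y_3L_z+2S\cyc\frac1x~,\\
y_3=1-\frac{c_1}{c_1+c_3}-\frac{c_2}{c_2+c_3}~.
\end{gather*}
We first average over $\theta_1$ at fixed $\theta_3=\theta\in(0,\pi)$, and write $c=\cot\theta$. Individual terms have poles, but their sum is integrable, so we may take finite parts term by term. Using $c_1c_2=1-c(c_1+c_2)$,
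\begin{align*}
4c_+-2c_+^3={}&-2\sum_{i=1,2}c_i\csc^2\theta_i-6c^2(c_1+c_2)+4c-2c^3~,\\
c_+^2y_1={}&\csc^2\theta_1-2cc_2-\frac{\sin2\theta}2\big[(c_2+c)\csc^2\theta_2+c^2c_2\big]\\
&+\frac{c^2\sin(2\theta_1+\theta)}{2\sin\theta}+{\rm const}~.
\end{align*}
The Fourier series of $\Cl$ and of $L_x$ give the averages
\begin{gather*}
\overline{c_1\Cl(2\theta_1)}=\frac{\pi^2}6~,\qquad
\overline{c_2\Cl(2\theta_1)}=\theta(\pi-\theta)-\frac{\pi^2}6~,\qquad
\overline{c_2L_x}=\pi-2\theta~,\\
\overline{c_1\csc^2\theta_1\,\Cl(2\theta_1)}=1~,\qquad \overline{\csc^2\theta_1\,L_x}=-2~.
\end{gather*}
Higher powers of $c_2$ follow by differentiating in $\theta$. We also need $\overline{c_+^2y_3}=c^2\cos2\theta$ and $\overline{S\cyc1/x}=4+c^2+2\cos2\theta$. The terms with $\theta_2$ in place of $\theta_1$ have the same averages, so
\begin{align*}
\overline\cK={}&(4c-2c^3)\,\Cl(2\theta)-2c^2\cos2\theta\,\ln(4\sin^2\theta)\\
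&+\big[12c(\pi-2\theta)-12c^2\theta(\pi-\theta)\big]-2(\pi-2\theta)\sin2\theta+(4c^2+12)~.
\end{align*}
The averages of these five terms over $\theta$ are $\pi^2-2$, $2$, $2\pi^2-24$, $-2$ and $8$. Their sum is $3\pi^2-18$.

Finally, $\Theta=-S$ averages to $-6$, and
\[
w_3=\frac34+\frac{17}{16}z-\frac{13}4(c_1+c_2)\sin2\theta_3~.
\]
The last term of $w_3$ drops out of the average of $\cyc w_3L_z$, by the independence of the angles. Since $zL_z$ averages to $2$,
\[
\lim_{q\to1}\cA=\frac38(3\pi^2-18)+\frac{289}{72}-\frac{11}2+\frac{17}8=\frac{9\pi^2}8-\frac{55}9~,
\]
which is~(\ref{fine}).

\end{document}
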